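\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\M}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cSb}{\overline{\mathcal S}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\Wb}{\overline W}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sp}{\operatorname{Sp}}
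\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}

\title[Projected open subsets of supermoduli space]{Supermoduli Space Is Projected Only Inside Affine Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli stack $\M_g$ of smooth unpunctured super Riemann surfaces is known
to admit no projection when $g\geq3$. We determine, in all these genera and in
both spin parities, which of its Zariski open substacks do admit one, algebraic
or holomorphic. They are exactly those contained in an affine open substack.
The main step is to show that the primary obstruction is non-zero in every
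neighbourhood of every point of the Satake boundary. It follows that $\M_g^+$
stays non-projected after the theta-null divisor is removed, even on the
Torelli cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M_g=\M_g^+\sqcup\M_g^-$ be the moduli stack of smooth unpunctured super
Riemann surfaces of genus $g$ over $\CC$. Its non-projectedness was proved by
Donagi and Witten for $g\geq5$ \cite{DW}, by Donagi and Noja for $\M_4^+$
\cite{DN}, and then by Corr\^ea, Donagi and Noja for both components in every
genus $g\geq3$ \cite{CDN}. These theorems exclude a projection that is regular
everywhere. Projections with poles do exist, because $\M_g$ is split over any
affine open substack for lack of coherent cohomology. We show that this
accounts for all the Zariski open sets over which a projection exists.

Fix $g\geq3$ and a parity. We write $\M$ for $\M_g^\pm$, $\cS$ for its reduced
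stack of spin curves, and $S$ for the coarse space of $\cS$. An open substack of
$\cS$ is called \emph{affine} if its coarse space is affine. Let $S^*$ be the
Satake compactification of $S$, recalled in Section~\ref{sec:satake}, and put
$\partial S=S^*\setminus S$. The primary obstruction to projectedness of $\M$ is
denoted by $\omega_2$.

\begin{theorem}\label{thm:main}
Let $Y\subsetneq\cS$ be a closed analytic subset, let $U=\cS\setminus Y$, and
let $D$ be the union of the components of $Y$ of codimension one. The following
are equivalent:
\begin{enumerate}
\item[(i)] $\M|_U$ is holomorphically split;
\item[(ii)] $\M|_U$ is holomorphically projected;
\item[(iii)] $\omega_2|_U=0$ in analytic cohomology;
\item[(iv)] the closure of $D$ in $S^*$ contains all of $\partial S$;
\item[(v)] $U$ is contained in an affine open substack of $\cS$.
\end{enumerate}
When they hold, $\cS\setminus D$ is affine and $\M$ is algebraically split over it.
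\end{theorem}

The case $Y=\emptyset$ is the main theorem of \cite{CDN}, which our proof does
not use. More generally, $\M$ is non-projected over every Zariski open set that
contains a complete curve, whatever that curve is. In genus two the spin moduli
spaces are affine, so (i), (ii), (iii) and (v) hold for every $U$.

Theorem~\ref{thm:main} is deduced from a local statement. For an open subset
$\Omega\subset S^*$, let $\cS_\Omega$ be its inverse image in $\cS$.

\begin{theorem}\label{thm:local}
If $\Omega\subset S^*$ is open in the classical topology and meets
$\partial S$, then $\omega_2|_{\cS_\Omega}\neq0$ in analytic cohomology.
\end{theorem}

Here are some consequences. We write $\cSb$ for the stack of stable spin curves
compactifying $\cS$, and $\lambda$ for the Hodge class.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Let $D$ be an effective divisor on $\cS$. The class of its closure in
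$\cSb$ is uniquely of the form $a\lambda-\sum_E b_EE$ with rational
coefficients, where $E$ runs over the boundary divisors. Then $\M$ is projected
over $\cS\setminus D$ if and only if every $b_E$ is positive.
\item $\M_g^+$ is not projected over the locus of spin curves $(X,\eta)$ with
$H^0(X,\eta)=0$. On the other hand, both components of $\M_g$ are split over
the locus where no even theta characteristic other than $\eta$ is effective.
\item No connected component of the pullback of $\M_g$ to Torelli space is
projected. In even parity this remains true after removing the locus
$H^0(X,\eta)\neq0$.
\item The least number of projected Zariski open substacks covering $\M$ equals
the least number of affine open substacks covering $\cS$. It is at least $g-1$,
and equals $g-1$ for $g\leq5$. For $\M_4^\pm$ it is three.
\end{enumerate}
\end{corollary}

The even locus in (3) is the natural domain of the super period matrix. That
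matrix gives the projection used by D'Hoker and Phong in genus two \cite{DHP}.
In genus three it gives a projection with poles along the hyperelliptic locus
\cite[Appendix~C]{Witten}. By (2), there is no genus $g\geq3$ in which the
poles of a projection can be confined to the theta-null divisor.

As in \cite{DN}, we represent $\omega_2$ by the extension of vector bundles that
Donagi and Witten construct from the diagonal of the universal curve
\cite{DWAtiyah}; see Section~\ref{sec:obstruction}. In \cite{DN} this extension
is evaluated on a complete curve of smooth spin curves. Our test curves lie in
the boundary instead: two curves are glued at a node, and the node moves along
one of them.

This degeneration is taken from \cite{CDN}, and goes back to the pointed test
family of \cite{DW}. Two further ideas come from \cite{CDN}: excluding a
splitting with poles by looking at its leading coefficient, and using the small
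codimension of the Satake boundary to compare holomorphic and algebraic
splittings. The authors of \cite{CDN} use one boundary divisor in each parity,
given by an elliptic tail attached to a curve with an ineffective theta
characteristic. Theorem~\ref{thm:local} needs every separating divisor, and
therefore theta characteristics of either parity on the curve along which the
node moves. In Section~\ref{sec:test} we continue the diagonal extension across
an arbitrary separating node. The calculation in Section~\ref{sec:calculation}
then requires only Riemann--Roch on the fixed curve, and applies to all theta
characteristics at once. To pass from Theorem~\ref{thm:local} to
Theorem~\ref{thm:main} we need $S$ to have Picard number one. For $g\geq5$ this
is a theorem of Putman \cite{Putman}, and Section~\ref{sec:satake} includes
a proof for $g=3,4$.

We do not classify arbitrary open subsets in the classical topology. In
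particular, we leave open whether $\omega_2$ has non-zero pullback to every
complete curve in $\cS$.

\section{The obstruction class and its diagonal model}\label{sec:obstruction}

This section translates condition (iii) of Theorem~\ref{thm:main} into the
splitting of a sequence of vector bundles. It also records the easy direction of
the theorem.

Let $\pi:\cX\to\cS$ be the universal curve, with relative dualizing sheaf
$\omega$ and spin bundle $\eta$, and set
$$
 F=\pi_*\eta^3,\qquad G=\pi_*\omega^2 .
$$
Thus $G$ is the cotangent bundle of $\cS$, and $F$ is the conormal bundle of
$\cS$ in $\M$. The superstack $\M$ is \emph{projected} if it retracts onto
$\cS$, and \emph{split} if its structure sheaf is isomorphic to
$\bigwedge^\bullet F$. The same terms apply over an open subset, or after an
\'etale base change, in both the algebraic and the holomorphic category. Split
implies projected, and projected implies the vanishing of the primary class
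\cite{Green,DW}
$$
 \omega_2\in H^1\bigl(\cS,\cHom(G,\textstyle\bigwedge^2F)\bigr).
$$
This class commutes with \'etale pullback. Pullback under a finite \'etale
surjection is injective on the cohomology of a vector bundle, since it has a
left inverse given by the normalized trace.

\begin{lemma}\label{lem:affine}
$\M$ is algebraically split over every affine open substack of $\cS$.
\end{lemma}

\begin{proof}
The stack $\M$ is a smooth Deligne--Mumford superstack \cite[Theorem~A]{FKP}, so
it is split \'etale locally. Its local splittings form a torsor under the sheaf
of automorphisms of $\bigwedge^\bullet F$ that induce the identity on the
associated graded algebra. This sheaf of groups has a finite filtration by
normal subgroups whose quotients are vector bundles \cite{Green}. On a complex
Deligne--Mumford stack with affine coarse space, vector bundles have no higher
cohomology. The torsor is therefore trivial.
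\end{proof}

Let $\Delta\subset\cX\times_\cS\cX$ be the diagonal. By a \emph{kernel} we mean a
section of $(\eta^3\boxtimes\eta^3)(\Delta)$. In a local coordinate, a kernel
and its residue along $\Delta$ are
$$
 \Psi=\frac{f(x,y)}{x-y}\,(\dd x)^{3/2}(\dd y)^{3/2},
 \qquad
 \res\Psi=f(x,x)\,(\dd x)^2 .
$$
We call $\Psi$ \emph{antisymmetric} if it changes sign under ordinary
transposition of the factors, that is, if $f$ is symmetric. Let $W$ be the
direct image on $\cS$ of the antisymmetric kernels. There is an exact sequence
of algebraic vector bundles
\begin{equation}\label{eq:DW}
 0\longrightarrow\textstyle\bigwedge^2F\longrightarrow W
 \xrightarrow{\ \res\ }G\longrightarrow0 .
\end{equation}
By \cite[Proposition~3.1 and Theorem~3.2]{DWAtiyah}, its extension class is
$\omega_2$; see also \cite[\S2]{DN}. Hence $\omega_2$ vanishes in the analytic
cohomology of an open set if and only if \eqref{eq:DW} splits holomorphically
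there. From now on, a \emph{splitting} means a splitting of \eqref{eq:DW}.

\section{The Satake boundary and divisors}\label{sec:satake}

We now collect the global geometry that we need. The Satake boundary is
covered by the images of the separating divisors, a holomorphic splitting near
a boundary point can be made algebraic, and every divisor on $S$ is a rational
multiple of $\lambda$.

Let $\cSb$ be the closure of $\cS$ in the Cornalba--Jarvis stack of stable spin
curves \cite{Cornalba,Jarvis}, which is the reduced stack of the moduli of
stable supercurves \cite{FKP}. It parametrizes stable curves $X$ with a
torsion-free sheaf $\eta$ of rank one and an isomorphism
$\eta\simeq\cHom(\eta,\omega_X)$. It is smooth, proper and irreducible, and its
coarse space $\overline S$ is finite over $\overline M_g$. An irreducible
component $E$ of $\cSb\setminus\cS$ is called \emph{separating} if its general
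curve has a separating node.

Let $A_g^*$ be the Satake compactification of the moduli space $A_g$ of
principally polarized abelian varieties. Define $S^*$ to be the normalization,
in the function field of $S$, of the closure of the Jacobian locus in $A_g^*$.
It is a normal projective variety, finite over $A_g^*$, and sufficiently
divisible powers of $\lambda$ are ample line bundles on it. By the Torelli
theorem and Zariski's main theorem, $S$ is open in $S^*$. The Torelli map
extends to a morphism $\overline M_g\to A_g^*$, which sends a stable curve to the
Jacobian of its normalization \cite{Namikawa}. It lifts to a proper surjection
$$
 \phi:\cSb\longrightarrow S^*,
$$
and $\phi^*\lambda$ is the Hodge class of $\cSb$. The normalization of a
singular stable curve has a Jacobian that is decomposable or of dimension less
than $g$. Therefore $\phi^{-1}(S)=\cS$.

\begin{lemma}\label{lem:boundary}
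The boundary $\partial S$ has codimension at least two in $S^*$. It is the
union of the sets $\phi(E)$, where $E$ runs over the separating divisors.
\end{lemma}

\begin{proof}
On a boundary divisor of $\overline M_g$, the Jacobian of the normalization
depends on $3g-5$ parameters in the case of an elliptic tail, and on $3g-6$
parameters otherwise. This gives the first assertion.

Let $Z$ be the closed set $\bigcup\phi(E)$, with $E$ separating. It suffices to
show that $\phi(b)\in Z$ whenever $b$ lies over a curve $C/(p\sim q)$, with $C$
smooth of genus $g-1$. Letting $q$ move on $C$ gives a complete curve in
$\overline M_g$ which is contracted in $A_g^*$. Its member $q=p$ has a
separating node. The map $\overline S\to\overline M_g$ is a finite surjection of
normal varieties, so by going down this curve is the image of an irreducible
curve through $b$. The latter is contracted by $\phi$ and meets a separating
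divisor. Hence $\phi(b)\in Z$.
\end{proof}

The next lemma is a local version of the comparison in
\cite[Theorem~1.2]{CDN}.

\begin{lemma}[Algebraization near a boundary point]\label{lem:gaga}
Let $\xi\in S^*$. If there is a holomorphic splitting over $\cS_\Omega$ for some
classical neighbourhood $\Omega$ of $\xi$, then there is an algebraic splitting
over $\cS_{\Omega'}$ for some Zariski neighbourhood $\Omega'$ of $\xi$.
\end{lemma}

\begin{proof}
Let $j:\cS\to S^*$ be the natural map, and let $\mathcal E$ be an algebraic
vector bundle on $\cS$. Its direct image on $S$ is coherent and reflexive, and
the formation of this direct image commutes with analytification. Since $S^*$ is
normal and $\partial S$ has codimension at least two, $j_*\mathcal E$ is also
coherent and reflexive. Sections of a reflexive coherent sheaf on a normal
analytic space extend across analytic subsets of codimension two \cite{Serre}.
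Thus $(j_*\mathcal E)^{\an}=j^{\an}_*\mathcal E^{\an}$.

Now consider the map of coherent sheaves
$j_*\cHom(G,W)\to j_*\cEnd(G)$. By hypothesis, the germ of $\id_G$ at $\xi$ lies
in its image after tensoring with $\cO^{\an}_{S^*,\xi}$. This ring is faithfully
flat over $\cO_{S^*,\xi}$, so the germ lies in the image already. A preimage is
the required splitting.
\end{proof}

\begin{proposition}[Picard number one]\label{prop:picard}
For every $g\geq3$ and both parities, $\Cl(S)\otimes\QQ=\QQ\lambda$.
\end{proposition}

\begin{proof}
For a normal variety $V$, put $\rho(V)=\dim\Cl(V)\otimes\QQ$. Removing a closed
subset with $r$ components of codimension one lowers $\rho$ by at most $r$.
Pullback under a finite surjection is injective on rational class groups. For
the quotient by a finite group, its image is the space of invariants. The moduli
spaces used below, other than $S^*$, have finite quotient singularities, so their
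rational class groups and rational Picard groups agree.

The class $\lambda$ is non-zero in $\Cl(S)\otimes\QQ=\Cl(S^*)\otimes\QQ$, since it
is ample on $S^*$. We must therefore show that $\rho(S)\leq1$. For $g\geq5$,
Putman proved that every finite cover of $M_g$ defined by a subgroup containing
the Torelli group has rational Picard group $\QQ$
\cite[Corollary~1.2]{Putman}. This applies to $S$. For $g=3,4$ we use the coarse
moduli space $M_g[2]$ of curves with a level two structure, which is finite over
$S$.

\emph{Genus three.} The non-hyperelliptic locus in $M_3[2]$ is isomorphic to the
moduli space of seven ordered points in general position in $\PP^2$
\cite[Chapter~IX]{DO}. Normalizing four of the points identifies it with an open
subset of $\mathbb A^6$. Hence $\Cl(M_3[2])$ is generated by the components of the
hyperelliptic locus. The level two monodromy of hyperelliptic curves is
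$\mathfrak S_8\subset\Sp_6(\FF_2)$, of index $36$, so there are $36$ components.
Exactly one of the $36$ even theta constants vanishes on a hyperelliptic curve,
and none vanishes on a plane quartic. Each component is thus the zero set of
one theta constant, and its class is a rational multiple of $\lambda$. So
$\rho(S)\leq\rho(M_3[2])\leq1$.

\emph{Genus four.} Put $V=\FF_2^8$ and $\Gamma=\Sp(V)$, and let $Q$ be the set of
quadratic forms refining the symplectic form. For fixed $q_0\in Q$, the
functions $(-1)^q$ with $q\in Q$ are the products of $(-1)^{q_0}$ with the
characters of $V$. They therefore form a basis of the functions on $V$. It
follows that the permutation representations $\QQ[Q]$ and $\QQ[V]$ of $\Gamma$ are
isomorphic. The $\Gamma$-orbits on $Q$ are the even forms and the odd forms, and
those on $V$ are $\{0\}$ and its complement. Applying
$\Hom_\Gamma(-,\Cl(M_4[2])\otimes\QQ)$ gives
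$$
 \rho(S_4^+)+\rho(S_4^-)=\rho(M_4)+\rho(R_4)\leq2\rho(R_4).
$$
Here $S_4^\pm$ are the two spin moduli spaces, and $R_4$ is the moduli space of
connected \'etale double covers $\widetilde C\to C$ with $C$ of genus four. Both
terms on the left are positive, so it is enough to prove that $\rho(R_4)\leq1$.

Let $P$ be the coarse moduli space of towers $\widetilde C\to C\to\PP^1$, where
$[\widetilde C\to C]\in R_4$ and the second map has degree three, taken up to
automorphisms of $\PP^1$. It is \'etale, as a stack, over the smooth
nine-dimensional Hurwitz stack of triple covers of genus four. It maps finitely
onto the non-hyperelliptic locus of $R_4$, whose complement has codimension
two. Hence $\rho(R_4)\leq\rho(P)$.

The trigonal construction of Recillas \cite{Recillas}, \cite[\S2]{Donagi} is a
bijection between these towers and the connected four-sheeted covers of $\PP^1$
of genus three whose local monodromies are transpositions or $3$-cycles. One
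passes from such a cover to its tower by letting $\mathfrak S_4$ act on the six
pairs and on the three partitions into two pairs. Transpositions give the simple
branch points of $C\to\PP^1$, and $3$-cycles give its points of total
ramification. For each branching type this construction is a morphism of
Hurwitz spaces.

The simply branched locus in $P$ is therefore isomorphic to the space $H_{4,3}$
of simply branched covers of degree four and genus three. By
\cite[Theorem~A]{DP}, $\rho(H_{4,3})=0$. Towers with $r$ points of total
ramification depend on at most $9-r$ parameters. Those with $r=1$ correspond to
covers with one $3$-cycle and ten transpositions. They form an irreducible
family, since the braid group acts transitively on the tuples of transpositions
that generate the symmetric group and have given length and product
\cite{Kluitmann}. Thus $\rho(P)\leq\rho(H_{4,3})+1=1$.
\end{proof}

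In particular, let $D$ be a non-zero effective divisor on $S$, with closure
$D^*$ in $S^*$. Since $\Cl(S^*)=\Cl(S)$, there are positive integers $m,k$ such
that
\begin{equation}\label{eq:section}
 mD^*=\operatorname{div}f\quad\text{for some }f\in H^0(S^*,\lambda^k).
\end{equation}
Consequently $S^*\setminus D^*$ is affine.

\section{The test curves in the boundary}\label{sec:test}

Fix a separating divisor $E$. We first continue \eqref{eq:DW} across its general
point, and then describe the restriction of the continued sequence to a family
of complete curves in $E$.

Let $E^\circ\subset E$ be the open locus of curves with exactly one node. Then
$\cS_E=\cS\cup E^\circ$ is open in $\cSb$, and $E^\circ$ is a smooth divisor in
it. We keep the notation $\pi:\cX\to\cS_E$, $\omega$, $\eta$ for the universal
family. A point of $E^\circ$ is a curve $C\cup_{p\sim p'}C'$, with $\eta$ the
direct image of theta characteristics $\eta_C$ and $\eta_{C'}$ on the two
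components. The completion of the universal family at the node has the following
form \cite{Jarvis}, \cite[\S3 and \S7]{FKP}. There is a local equation $t$ of
$E$, the curve is $zw=-t^2$, and $\eta$ has generators $\theta,\theta'$ with
\begin{equation}\label{eq:node}
 z\theta'=t\theta,\qquad w\theta=-t\theta',\qquad
 \theta^2=\dd z,\qquad \theta'^2=\dd w .
\end{equation}

Put $\cL=\omega\otimes\eta$, which equals $\eta^3$ away from the nodes. On a
nodal fibre it is the direct image of $\eta_C^3(p)\oplus\eta_{C'}^3(p')$. Both
components have positive genus, so this sheaf has no first cohomology. The same
is true of $\omega^2$. Hence
$$
 \Fb=\pi_*\cL,\qquad \Gb=\pi_*\omega^2
$$
are vector bundles on $\cS_E$, and their formation commutes with base change.

\begin{proposition}[Continuation across a separating node]\label{prop:continue}
The sequence \eqref{eq:DW} extends to an exact sequence of vector bundles on
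$\cS_E$,
\begin{equation}\label{eq:DWbar}
 0\longrightarrow\textstyle\bigwedge^2\Fb\longrightarrow\Wb
 \xrightarrow{\ \res\ }\Gb\longrightarrow0 .
\end{equation}
Local sections of $\Wb$ are the antisymmetric sections of
$(\cL\boxtimes\cL)(\Delta)$ on the open subset of $\cX\times_{\cS_E}\cX$ where
the two points are not both nodes.
\end{proposition}

\begin{proof}
We work over an \'etale chart $B$ of $\cS_E$; the construction will be compatible
with change of chart. Let $\cX^\circ\subset\cX$ be the complement of the nodes,
and let
$$
 u:\cX^\circ\times_B\cX^\circ\longrightarrow\cX\times_B\cX
$$
be the inclusion. Nodes occur only over $t=0$, so the complement of the image of
$u$ has codimension two. The sheaf $\cL\boxtimes\cL$ is flat over the smooth base
$B$ with Cohen--Macaulay fibres. It is therefore Cohen--Macaulay, with full
support, and its sections extend uniquely across this complement. Likewise,
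sections of $\omega^2$ extend uniquely from $\cX^\circ$ to $\cX$. Put
$\cP=u_*\bigl((\eta^3\boxtimes\eta^3)(\Delta)\bigr)$, and let $i$ be the
diagonal embedding. Pushing forward the residue sequence gives an exact sequence
\begin{equation}\label{eq:P}
 0\longrightarrow\cL\boxtimes\cL\longrightarrow\cP
 \xrightarrow{\ \res\ }i_*\omega^2 .
\end{equation}
Away from the points where both factors are nodes, $\Delta$ is a Cartier divisor,
$\cP=(\cL\boxtimes\cL)(\Delta)$, and the residue map is onto.

We claim that it is also onto at the remaining points. Since $u_*$ commutes with
flat base change, this can be checked after completion, using \eqref{eq:node}.
The form $\nu=\dd z/z=-\dd w/w$ generates $\omega$, and $\cL$ is generated by
$e=\nu\theta$ and $e'=\nu\theta'$. Subscripts will indicate the two factors.
The domain of $u$ is covered by the four charts on which $z_1z_2$, $z_1w_2$,
$w_1z_2$, $w_1w_2$ are respectively invertible. On these charts consider the
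expressions
$$
 \frac{e_1e_2}{z_1-z_2},\qquad
 \frac{-t\,e_1e_2'}{z_1w_2+t^2},\qquad
 \frac{t\,e_1'e_2}{w_1z_2+t^2},\qquad
 \frac{e_1'e_2'}{w_1-w_2}.
$$
They agree on overlaps, by the relations $z_a=-t^2/w_a$ and
$e_a=-te_a'/w_a$. In each chart the denominator is an equation of the diagonal.
So they define a section of $\cP$. Its residue is $e^2/\dd z=\nu^2$, which
generates $\omega^2$. This proves the claim.

By the K\"unneth formula, $\cL\boxtimes\cL$ has direct image $\Fb\otimes\Fb$ on
$B$ and no higher direct images. The direct image of \eqref{eq:P} is thus an
extension of $\Gb$ by $\Fb\otimes\Fb$. Transposition changes the sign of the
residue, so the antisymmetric part of this extension is \eqref{eq:DWbar}.
\end{proof}

Now choose a point of $E^\circ$. As $g\geq3$, we may name its components so that
$C$ has genus $h\geq2$. Keep $(C,\eta_C)$ and $(C',p',\eta_{C'})$ fixed, and let
the point $p$ vary on $C$. The resulting family of stable spin curves defines a
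\emph{test curve}
$$
 \gamma:C\longrightarrow E^\circ
$$
through the chosen point. The normalization of the fibre does not vary, so
$\phi\circ\gamma$ is constant. Put $N=\gamma^*\cO(E)$. The smoothing parameter of
the node is $-t^2$, and therefore $N^2\simeq K_C^{-1}\otimes T_{p'}C'$. In
particular,
\begin{equation}\label{eq:degN}
 \deg N=1-h<0 .
\end{equation}

We write $(x,p)$ for a point of $C^2$ and $(x,y,p)$ for a point of $C^3$. The
diagonals are denoted by $\Delta_{xy},\Delta_{xp},\Delta_{yp}$, and $\pr$ is
always the projection to the last factor. Define
\begin{gather*}
 F_C=\pr_*\bigl((\eta_C^3\boxtimes\cO_C)(\Delta_{xp})\bigr),\qquad
 G_C=\pr_*\bigl((K_C^2\boxtimes\cO_C)(\Delta_{xp})\bigr),\\
 \cK=(\eta_C^3\boxtimes\eta_C^3\boxtimes\cO_C)
 (\Delta_{xy}+\Delta_{xp}+\Delta_{yp}).
\end{gather*}
The fibres of $F_C$ and $G_C$ at $p$ are $H^0(C,\eta_C^3(p))$ and
$H^0(C,K_C^2(p))$. Since $H^1(C,K_C^2)=0$, the polar part at $p$ gives an exact
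sequence
\begin{equation}\label{eq:GC}
 0\longrightarrow H^0(C,K_C^2)\otimes\cO_C\longrightarrow G_C
 \longrightarrow K_C\longrightarrow0 .
\end{equation}

\begin{lemma}[Restriction to a test curve]\label{lem:restrict}
\leavevmode
\begin{enumerate}
\item $\gamma^*\Fb$ is the direct sum of $F_C$ and a trivial bundle.
\item $G_C$ is a subbundle of $\gamma^*\Gb$ with trivial quotient.
\item Restriction to the component $C$ defines an $\cO_C$-linear map
$\gamma^*\Wb\to\pr_*\cK$. Its values are antisymmetric in $x,y$, and it commutes
with the residue along the diagonal $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The description of $\cL$ on a nodal fibre gives (1), with trivial summand
$H^0(C',\eta_{C'}^3(p'))\otimes\cO_C$. For (2), restrict sections of $\omega^2$ to
$C'$. The kernel of this restriction is $G_C$. It maps onto
$H^0(C',K_{C'}^2(2p'))\otimes\cO_C$, because $H^1(C,K_C^2(p))=0$.

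For (3), pull a section of $\Wb$ back to $C^3$, placing $x$ and $y$ on the
component $C$ of the fibre over $p$. On this component, $\cL$ modulo torsion is
$\eta_C^3(p)$. Proposition~\ref{prop:continue} therefore gives an antisymmetric
section of $\cK$ outside the locus $x=y=p$. This locus has codimension two in
$C^3$, so the section extends. Compatibility with residues holds away from the
nodes, and hence everywhere.
\end{proof}

\section{The non-splitting calculation}\label{sec:calculation}

We prove two facts about a test curve. The first will exclude poles of a
splitting along $E$, and the second will exclude a splitting without poles. In
both, we fix the arguments $x,y$ of a kernel and study its dependence on the
node $p$.

\begin{lemma}\label{lem:RR}
Let $L$ be a line bundle on $C$ with $h^0(K_C\otimes L^{-1})\geq2$. For general
points $x,y\in C$,
$$
 H^0(C,L(x+y))=H^0(C,L(2x))=H^0(C,L).
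$$
The hypothesis holds if $L=\cO_C$, and also if $\deg L\leq1-h$. In the second case
all three spaces are zero.
\end{lemma}

\begin{proof}
A pencil in $|K_C\otimes L^{-1}|$ defines a non-constant map $C\to\PP^1$. This
map separates general points $x,y$, and it is unramified at $x$. So each of
$x+y$ and $2x$ imposes two conditions on $H^0(K_C\otimes L^{-1})$, and
Riemann--Roch gives the equalities. Finally, $h^0(K_C)=h\geq2$, while
$\deg L\leq1-h$ implies $h^0(K_C\otimes L^{-1})\geq2h-2\geq2$ and $H^0(L)=0$.
\end{proof}

\begin{proposition}[No polar terms]\label{prop:nopoles}
For every $k\geq1$,
$$
 H^0\bigl(C,\gamma^*\cHom(\Gb,\textstyle\bigwedge^2\Fb)\otimes N^k\bigr)=0 .
$$
\end{proposition}

\begin{proof}
Let $L$ be a line bundle of degree at most $1-h$. By the K\"unneth formula, a
section of $F_C\otimes F_C\otimes L$ is a section of
$$
 (\eta_C^3\boxtimes\eta_C^3\boxtimes L)(\Delta_{xp}+\Delta_{yp})
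$$
on $C^3$. For fixed $x,y$ it restricts to a section of $L(x+y)$. By
Lemma~\ref{lem:RR} this restriction is zero for general $x,y$, so the section
itself is zero. In the same way $H^0(F_C\otimes L)=0$, and of course $H^0(L)=0$.
Lemma~\ref{lem:restrict}(1) now gives
$$
 H^0\bigl(C,\textstyle\bigwedge^2\gamma^*\Fb\otimes L\bigr)=0 .
$$
By Lemma~\ref{lem:restrict}(2) and \eqref{eq:GC}, the bundle $\gamma^*\Gb$ has a
filtration whose quotients are $\cO_C$ or $K_C$. It remains to take $L=N^k$ and
$L=N^k\otimes K_C^{-1}$. Both have degree at most $1-h$ by \eqref{eq:degN}.
\end{proof}

\begin{proposition}[No regular splitting]\label{prop:nonsplit}
The pullback of \eqref{eq:DWbar} under $\gamma$ does not split.
\end{proposition}

\begin{proof}
Suppose it does. Restrict a splitting to $G_C$ and apply
Lemma~\ref{lem:restrict}(3). We obtain an $\cO_C$-linear map
$$
 \sigma:G_C\longrightarrow\pr_*\cK
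$$
such that, for every local section $q$, the kernel $\sigma(q)$ is antisymmetric
and has residue $q$ along $\Delta_{xy}$.

We examine the pole of $\sigma(q)$ along a different diagonal, namely
$\Delta_{yp}$. Identify $\Delta_{yp}$ with $C^2$ by the coordinates $(x,p)$. Its
normal bundle is $\cO_C\boxtimes K_C^{-1}$, and each of the other two diagonals
cuts out $\Delta_{xp}$ on it. Restriction of $\cK$ to $\Delta_{yp}$ thus defines
an $\cO_C$-linear map
$$
 r:\pr_*\cK\longrightarrow
 \pr_*\bigl((\eta_C^3\boxtimes\eta_C)(2\Delta_{xp})\bigr),
$$
whose kernel consists of the sections with no pole along $y=p$. We show in two
steps that $r\circ\sigma=0$.

First let $q\in H^0(C,K_C^2)$, regarded as a constant section of $G_C$. Then
$\sigma(q)$ is a global section of $\cK$. For general fixed $x,y$, it is a
rational function of $p$ with at most simple poles at $x$ and $y$. By
Lemma~\ref{lem:RR} with $L=\cO_C$, this function is constant. Hence
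$r(\sigma(q))=0$.

By \eqref{eq:GC}, the map $r\circ\sigma$ therefore factors through the quotient
$K_C$ of $G_C$. It is given by a global section of
$$
 (\eta_C^3\boxtimes\eta_C^{-1})(2\Delta_{xp}).
$$
For fixed $x$ this is a section of $\eta_C^{-1}(2x)$. By Lemma~\ref{lem:RR} with
$L=\eta_C^{-1}$, it vanishes for general $x$. So $r\circ\sigma=0$.

Consequently no kernel $\sigma(q)$ has a pole along $y=p$. By antisymmetry, none
has a pole along $x=p$. Its residue $q$ along $x=y$ is then holomorphic at $p$.
This holds for every local section $q$ of $G_C$, which contradicts the
surjectivity of $G_C\to K_C$ in \eqref{eq:GC}.
\end{proof}

Neither proposition makes any assumption on $H^0(C,\eta_C)$ or on the second
component. They therefore apply to all test curves in all separating divisors.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\xi\in\Omega\cap\partial S$, and suppose that $\omega_2$ vanishes on
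$\cS_\Omega$. By Lemma~\ref{lem:gaga}, there are a Zariski neighbourhood
$\Omega'$ of $\xi$ and an algebraic splitting $s$ over $\cS_{\Omega'}$. By
Lemma~\ref{lem:boundary}, $\xi\in\phi(E)$ for some separating divisor $E$. Put
$$
 \cV=\cS_E\cap\phi^{-1}(\Omega'),\qquad E'=E^\circ\cap\cV .
$$
Since $E$ is irreducible and meets $\phi^{-1}(\Omega')$, the smooth divisor
$E'\subset\cV$ is non-empty. Its complement is $\cS_{\Omega'}$. Test curves are
contracted by $\phi$, so a test curve through a point of $E'$ lies entirely in
$E'$.

Let $k\geq0$ be the least integer for which $s$ extends to a section of
$\cHom(\Gb,\Wb)(kE')$ on $\cV$. If $k=0$, the extension is a splitting of
\eqref{eq:DWbar} on $\cV$. Its pullback to a test curve contradicts
Proposition~\ref{prop:nonsplit}.

If $k\geq1$, the restriction of the extended section to $E'$ is non-zero. This
restriction is the leading polar coefficient of $s$. Since $\res\circ s=\id$ has
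no pole, that coefficient is killed by $\res$. It is thus a section of
$$
 \cHom(\Gb,\textstyle\bigwedge^2\Fb)\otimes\cO(kE')|_{E'} .
$$
Choose a point of $E'$ at which it does not vanish, and pull it back to a test
curve through this point. The result contradicts
Proposition~\ref{prop:nopoles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We identify $D$ with its image in $S$. It is empty or of pure dimension $3g-4$,
whereas $\dim\partial S\leq3g-5$. By the theorems of Remmert--Stein and Chow, its
closure $D^*$ in $S^*$ is algebraic. In particular $D$ is an algebraic divisor.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were recalled in
Section~\ref{sec:obstruction}. Assume (iii), so that there is a holomorphic
splitting over $U$. The complement of $U$ in $\cS\setminus D$ is analytic of
codimension at least two, so the splitting extends to $\cS\setminus D$ by Hartogs'
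theorem. Now $\cS\setminus D=\cS_\Omega$ for $\Omega=S^*\setminus D^*$. By
Theorem~\ref{thm:local}, $\Omega$ does not meet $\partial S$. This is (iv).

Assume (iv). Then $D$ is non-empty, and $S\setminus D=S^*\setminus D^*$ is affine
by \eqref{eq:section}. This proves (v), and together with
Lemma~\ref{lem:affine} it also proves the last sentence of the theorem. Finally,
(v) implies (i) by Lemma~\ref{lem:affine}.
\end{proof}

\section{Consequences}\label{sec:consequences}

It remains to test condition (iv) in the situations listed in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) If $D=0$, all coefficients are zero and $\M$ is not projected. Otherwise,
choose $m,k,f$ as in \eqref{eq:section}, with $mD$ the divisor of $f$ on $\cS$.
The divisor of $\phi^*f$ is $m\overline D+\sum_E mb_EE$ with $b_E\geq0$, where
$\overline D$ is the closure of $D$ in $\cSb$. This gives the stated expression,
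with $a=k/m$. The expression is unique because a nowhere vanishing section of a
power of $\lambda$ on $S$ extends to one on $S^*$, which forces the power to be
zero and the section to be constant. Now $b_E>0$ if and only if $f$ vanishes on
$\phi(E)$. So all $b_E$ are positive exactly when $D^*\supset\partial S$, and
Theorem~\ref{thm:main} applies.

(2) For an even theta characteristic $\eta$, the eighth power of the theta
constant $\vartheta[\eta]$ is a section of $\lambda^4$. It vanishes exactly when
$H^0(X,\eta)\neq0$. A power of this section descends to $S$ and extends to $S^*$.
At a curve with one separating node the period matrix is block diagonal, and
each theta constant is the product of two theta constants of the components.

In even parity, smooth a union of two general curves and follow a characteristic
that is the direct sum of two even ones. In the limit we reach a point
$\xi_0\in\partial S$, lying over $A_g$, at which $\vartheta[\eta]$ does not
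vanish. The closure of the theta-null divisor misses $\xi_0$, so (iv) fails.

In either parity, consider instead the product of $\vartheta[\eta']^8$ over all
even $\eta'\neq\eta$. It is not identically zero, as a general curve has no
effective even theta characteristic. At a curve with one separating node, one
component has genus at least two. So at least six characteristics are direct
sums of two odd ones. These are even, and their theta constants vanish. The
product therefore vanishes on $\phi(E)$ for every separating $E$, and hence on
$\partial S$ by Lemma~\ref{lem:boundary}. Thus (iv) holds for its zero divisor.

(3) Let $\mathfrak H_g$ be the Siegel upper half space and
$\mathcal A_g=[\mathfrak H_g/\Sp_{2g}(\ZZ)]$. The pullback of $\cS$ to Torelli
space is $\widetilde\cS=\cS\times_{\mathcal A_g}\mathfrak H_g$. The deck group
permutes its components transitively. So if $\M$ were projected over one
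component, $\omega_2$ would vanish on all of $\widetilde\cS$.

Choose a point of $\partial S$ lying over $A_g$, and a point
$\tau\in\mathfrak H_g$ above its image. Let $\Gamma_\tau$ be the finite stabilizer
of $\tau$. Choose an open $\Gamma_\tau$-invariant neighbourhood $B$ of $\tau$ that
is disjoint from its other translates. Let $\Omega\subset S^*$ be the inverse
image of $B/\Gamma_\tau$. The open subset $\cS\times_{\mathcal A_g}B$ of
$\widetilde\cS$ is a finite \'etale cover of $\cS_\Omega$. Taking the trace, we
would obtain $\omega_2|_{\cS_\Omega}=0$, contrary to Theorem~\ref{thm:local}. For
the second assertion, use the point $\xi_0$ from (2), and remove from $\Omega$ the
closure of the theta-null divisor.

(4) The two numbers are equal by Theorem~\ref{thm:main}. The lower bound on the
affine covering number is the usual one; compare \cite{RV}. Suppose that $r$
affine open substacks cover $\cS$. The moduli space $M_g[4]$ of curves with a
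level four structure is finite over $S$, so it is covered by $r$ affine open
sets. These sets and their intersections are smooth affine varieties of
dimension $3g-3$. By the Andreotti--Frankel theorem and Mayer--Vietoris, every
local system on $M_g[4]$ has vanishing cohomology in degrees above $3g-4+r$. On
the other hand, $M_g[4]$ is aspherical, and its fundamental group has
cohomological dimension $4g-5$ \cite{Harer}. Hence $r\geq g-1$. For $g\leq5$,
the space $M_g$ is a union of $g-1$ affine open subsets \cite{FP}, and their
inverse images cover $\cS$.
\end{proof}

\end{document}
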